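# The cohomology of the tame cover of Drinfeld's symmetric space: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Wang determined by local methods the $\ell$-adic cohomology of the first cover of Drinfeld's $p$-adic symmetric space, and showed that its integral cohomology has no torsion. Starting from the same geometric input, we give a much shorter proof. It consists of a filtration of the Bruhat–Tits building, a product of Gauss sums and one count of fixed points.

**Contents.** 1. Introduction. 2. Coefficient systems on the Bruhat–Tits building. 3. The cohomology of the tame cover of Drinfeld's space.

## 1 Introduction

Let $K$ be a finite extension of $\mathbb Q_p$, with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F_q$. Fix $d\ge2$ and a prime $\ell\neq p$. Write $G=\mathrm{GL}_d(K)$, $W_K$ for the Weil group, and $D$ for the central division algebra of invariant $1/d$. Drinfeld [Dr] built a tower of étale covers of the complement $\Omega$ of the rational hyperplanes in $\mathbb P^{d-1}$, with an action of $G\times D^\times\times W_K$.

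The cohomology of the whole tower is known from Boyer's global work [Bo] and the Faltings–Fargues theorem [FGL]. For the first level, Wang gave a local treatment. The geometry and the supercuspidal part are in [Wa1], and the rest is in [Wa2]. Our aim is to simplify the proof of the main theorem of [Wa2].

Let $M$ be the space $\mathcal M_{Dr,1}/\varpi^{\mathbb Z}$ over a completed algebraic closure $C$ of $K$. Let $\rho$ be an irreducible representation of $D^\times$. The semisimplified Langlands parameter of its Jacquet–Langlands transfer $\mathrm{JL}(\rho)$, in the Hecke normalization, is $\bigoplus_{i=0}^{e-1}\sigma_\rho(-i)$, with $\sigma_\rho$ irreducible and $e\mid d$. The irreducible representations with the same cuspidal support as $\mathrm{JL}(\rho)$ are the *elliptic* representations $\pi^I_\rho$, for $I\subset\{1,\dots,e-1\}$, and $\pi_\rho^\emptyset=\mathrm{JL}(\rho)$ [Da2].

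**Theorem A** (Wang). (3.2.4, 3.5.6)

*(a) For every $n$, the $\overline{\mathbb Z}_\ell[G]$-module $H^n_c(M,\overline{\mathbb Z}_\ell)$ is admissible and torsion-free, and it has no nonzero divisible element.*

*(b) Let $\rho$ be irreducible of level zero and trivial on $\varpi$. As representations of $G\times W_K$,*
$$\operatorname{Hom}_{D^\times}\big(\rho,H_c^{d-1+i}(M,\overline{\mathbb Q}_\ell)\big)\cong\begin{cases}\pi_\rho^{I_i}\otimes\sigma_\rho(-i)&\text{if }0\le i\le e-1,\\0&\text{otherwise,}\end{cases}$$
*where $I_i$ is $\{1,\dots,i\}$ or $\{e-i,\dots,e-1\}$.*

**Remark.** No result proved in [Wa2] is used. We start from the same published inputs as that paper: the geometry of [Wa1], recalled in 3.1.3, and the standard representation theory recalled in 3.3.

The proof in [Wa2] has three main steps, and we replace each of them. The first is the following statement.

**Theorem B** (Wang). (2.3) *Let $(V_\sigma)$ be an equivariant coefficient system of level zero on the building, over a ring in which $p$ is invertible. Its chain complex has no homology in positive degree, and each $V_\sigma$ maps isomorphically onto the $G_\sigma^+$-invariants of $H_0$.*

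Wang, followed by Lanard [La] for general groups, constructs transition maps along paths in the building and proves that they do not depend on the path. Their method covers general systems of idempotents, which Theorem A does not need. We take invariants under $G_x^+$ first, and the complex then falls apart into acyclic cubes. Taking invariants first is an idea of Broussous [Br] in the Iwahori case; see also [Ko]. The cancellation we use underlies the Euler–Poincaré formulas of [MS], [BKV] and [BCM].

The second step is the cohomology of the Coxeter Deligne–Lusztig variety in each degree, with its Frobenius eigenvalues. In [Wa2] this rests on the Bonnafé–Rouquier Jordan decomposition, on Dat's theorem on change of parabolic subgroup, and on Shintani descent. We read it off from the quotient of the variety by the unitriangular group. That quotient is due to Lusztig [Lu] and Bonnafé–Rouquier [BR], and Wang already uses [BR] for the absence of torsion. We derive its equation directly.

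The third step identifies the representations of $G$, including their unramified twist. Wang computes the trace of an elliptic element in each degree by nearby cycles, and then compares extended simple types. We use an element of the same kind, but need only the *alternating sum* of its traces. This is a number of fixed points, as in the work of Faltings [Fa], Strauch [St] and Mieda [Mi]. The result says that $e$ numbers, each zero or a root of unity, add up to $e$. So all of them equal $1$, which gives ellipticity and the twist in every degree at once.

Section 2 proves Theorem B. We recall the geometry in 3.1 and prove Theorem A(a) in 3.2. Representation theory is collected in 3.3, the Deligne–Lusztig variety is treated in 3.4, and Theorem A(b) is proved in 3.5.

## 2 Coefficient systems on the Bruhat–Tits building

### 2.1 Reminders on coefficient systems

**2.1.1.** Let $\mathcal{BT}$ be the semisimple building of $G$, and let $G^\circ=\{g:\det g\in\mathcal O^\times\}$. An element of $G^\circ$ that stabilizes a simplex fixes it pointwise. For a simplex $\sigma$, write $|\sigma|$ for its open facet, $|\sigma|^*$ for its open star, $G_\sigma$ for its stabilizer in $G^\circ$, and $G_\sigma^+$ for the pro-$p$ radical of $G_\sigma$.

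Identify an apartment containing $\sigma$ with $\mathbb R^d/\mathbb R$, and let $y\in|\sigma|$. Then $G_\sigma=\mathfrak A_y^\times$ and $G_\sigma^+=1+\mathfrak J_y$, where
$$\mathfrak A_y=\{(m_{ij}):\operatorname{val}m_{ij}\ge y_j-y_i\},\qquad \mathfrak J_y=\{(m_{ij}):\operatorname{val}m_{ij}> y_j-y_i\}.$$

Let $R$ be a $\mathbb Z[1/p]$-algebra. On smooth $R[G^\circ]$-modules, taking invariants under a pro-$p$ subgroup is exact. We write $\varepsilon_\sigma$ for averaging over $G_\sigma^+$.

**2.1.2 Definition.** An *equivariant coefficient system* is a family of $R$-modules $V_\sigma$ with transitive maps $V_\sigma\to V_{\sigma'}$ for $\sigma'\subset\sigma$, and a compatible action of $G^\circ$. It has *level zero* if $V_\sigma\to V_s$ is an isomorphism onto $V_s^{G_\sigma^+}$ for every vertex $s\in\sigma$. Its oriented chain complex $\mathcal C_\bullet$ has terms $\mathcal C_k=\bigoplus_{\dim\sigma=k}V_\sigma$.

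### 2.2 The projection towards a vertex

**2.2.1.** Fix a vertex $x$. Given $\sigma$, choose an apartment containing $x$ and $\sigma$, and a point $y\in|\sigma|$. Let $\mathrm{pr}(\sigma)\supset\sigma$ be the simplex whose open facet contains $y_t=(1-t)y+tx$ for small $t>0$. Let $S(\sigma)$ be the finite set of affine roots $a$ with $a(x)\ge0>a(y)$, and let $h(\sigma)$ be its cardinality. Neither $\mathrm{pr}(\sigma)$ nor $h(\sigma)$ depends on the choices. The map $\mathrm{pr}$ is $G_x$-equivariant and $h$ is $G_x$-invariant.

**2.2.2 Lemma.** *Put $\omega=\mathrm{pr}(\sigma)$.*

*(a) We have $G_x^+\cap G_\sigma=G_x^+\cap G_\omega$ and $G_\omega^+=G_\sigma^+\,(G_x^+\cap G_\sigma)$.*

*(b) We have $h(\omega)=h(\sigma)$ and $\mathrm{pr}(\omega)=\omega$. If $\sigma'\subset\sigma$, then $h(\sigma')\le h(\sigma)$, with equality only if $\mathrm{pr}(\sigma')=\omega$. The function $h$ vanishes only at $\{x\}$.*

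*(c) If $\sigma\ne\{x\}$, then $\mathrm{pr}^{-1}(\omega)=\{\sigma':\omega_0\subset\sigma'\subset\omega\}$ for some nonempty proper face $\omega_0$ of $\omega$.*

*Proof.* (a) An element fixing $x$ and $y$ fixes $y_t$. This gives the first equality. For small $t$, the inequalities of 2.1.1 give $\mathfrak J_{y_t}=\mathfrak J_y+(\mathfrak J_x\cap\mathfrak A_y)$, entry by entry. Since $\mathfrak J_y$ is an ideal of $\mathfrak A_y$, the second equality follows.

(b) The sign of an affine root $a$ on $|\omega|$ is that of $a(y)$ if $a(y)\neq0$, and that of $a(x)$ otherwise. Hence $S(\omega)=S(\sigma)$. The same rule shows that $S(\sigma)$ determines all these signs, and so determines $\omega$. Finally $S(\sigma')\subset S(\sigma)$ and $S(\{x\})=\emptyset$. All the assertions follow.

(c) Since $\mathrm{pr}(\omega)=\omega$, the point $x$ lies in the affine span of $\omega$. Write $x=\sum_{v\in\omega}\lambda_vv$ with $\sum\lambda_v=1$. A face of $\omega$ projects to $\omega$ exactly when it contains $\omega_0=\{v:\lambda_v\le0\}$. We have $\omega_0\neq\omega$ because $\sum\lambda_v=1$, and $\omega_0\ne\emptyset$ because $x\notin|\omega|$. $\square$

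The next statement is well known (see [MS]), and the lemma gives it quickly.

**2.2.3 Corollary.** *Let $V$ be a smooth $R[G^\circ]$-module with $V=\sum_xV^{G_x^+}$, where $x$ runs over the vertices. Then every subquotient of $V$ has the same property, and the map $(\varepsilon_x)_x:V\to\prod_xV^{G_x^+}$ is injective.*

*Proof.* For $m\geq1$, let $B_m$ be the subcomplex fixed by $1+\varpi^mM_d(\mathcal O)$. Its vertices are the classes of the lattices between $\varpi^m\mathcal O^d$ and $\mathcal O^d$. So the $B_m$ are finite and exhaust $\mathcal{BT}$.

If $x\in B_m$, then $B_m$ is stable under $\mathrm{pr}$, and hence is a union of fibres of $\mathrm{pr}$. By (a), $\varepsilon_\sigma\varepsilon_x=\varepsilon_{\mathrm{pr}(\sigma)}\varepsilon_x$. By (c), the signs $(-1)^{\dim\sigma}$ cancel on every fibre except that of $\{x\}$. Thus $\sum_{\sigma\in B_m}(-1)^{\dim\sigma}\varepsilon_\sigma\varepsilon_x=\varepsilon_x$. Therefore each $v\in V$ satisfies
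$$v=\sum_{\sigma\in B_m}(-1)^{\dim\sigma}\varepsilon_\sigma v\qquad(m\gg0).$$
Both assertions follow, since $\varepsilon_\sigma=\varepsilon_x\varepsilon_\sigma=\varepsilon_\sigma\varepsilon_x$ for $x\in\sigma$. $\square$

### 2.3 Proof of Theorem B

Fix $x$ and put $N=G_x^+$. By 2.2.2(b), the $V_\sigma$ with $h(\sigma)\le m$ form an $N$-stable subcomplex of $\mathcal C_\bullet$. For $m=0$ it is $V_x$. For $m>0$, the graded piece is the direct sum of the complexes
$$\mathcal C(\omega)=\bigoplus_{\mathrm{pr}(\sigma)=\omega}V_\sigma,\qquad\text{for }\omega=\mathrm{pr}(\omega)\text{ with }h(\omega)=m.$$
The $N$-invariants of this piece are the sum of the $\mathcal C(\omega)^{N\cap G_\omega}$, with $\omega$ taken modulo $N$.

If $\mathrm{pr}(\sigma)=\omega$, then 2.2.2(a) and the level zero condition give $V_\sigma^{N\cap G_\omega}=V_\sigma^{G_\omega^+}=V_\omega$. By 2.2.2(c), the complex $\mathcal C(\omega)^{N\cap G_\omega}$ is therefore, up to a shift, the augmented chain complex of the nonempty simplex $\omega\smallsetminus\omega_0$ with constant coefficients $V_\omega$. This is acyclic. So $V_x\to\mathcal C_\bullet^N$ is a quasi-isomorphism.

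Thus, for every $x$, we have $H_0^{G_x^+}=V_x$, and $H_k^{G_x^+}=0$ for $k>0$. Corollary 2.2.3, applied to the subquotient $H_k$ of $\mathcal C_k$, gives $H_k=0$ for $k>0$. For $x\in\sigma$ we get $H_0^{G_\sigma^+}=V_x^{G_\sigma^+}=V_\sigma$. $\square$

## 3 The cohomology of the tame cover of Drinfeld's space

### 3.1 Reminders on the tame cover

**3.1.1.** Write $K_m$ for the unramified extension of $K$ of degree $m$. Choose $K_d\subset D$, and $\Pi\in D$ with $\Pi^d=\varpi$ inducing the Frobenius on $K_d$. Put
$$T=\mathbb F_{q^d}^\times,\qquad\Gamma=D^\times/\varpi^{\mathbb Z}(1+\Pi\mathcal O_D)=T\rtimes\langle\Pi\rangle .$$
We normalize class field theory so that uniformizers correspond to geometric Frobenius elements, and fix $\varphi\in W_K$ corresponding to $\varpi$. Let $\iota:I_K\to\mathcal O_{K_d}^\times\to T$ be the fundamental character of inertia.

The points of $\Omega(C)$ are the injective $K$-linear maps $z:K^d\to C$ up to scalars. The reduction map $\tau:\Omega\to|\mathcal{BT}|$ sends $z$ to the class of the norm $v\mapsto|z(v)|$. The space $M$ is a $G$-equivariant $\Gamma$-torsor over $\Omega$, on which $\varpi\in G$ acts trivially. It is the disjoint union of the $d$ translates $\Pi^j\Sigma$ of a $T$-torsor $\Sigma$. Each translate is stable under $G^\circ\times\mathcal O_D^\times\times I_K$ and under $\Pi^{-1}\varphi$. Let $\nu:M\to|\mathcal{BT}|$ be the composite with $\tau$. It is $G$-equivariant and $D^\times\times W_K$-invariant.

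We shall use the modular description [Dr] once. Fix a special formal $\mathcal O_D$-module $\mathbb X$ over $\overline{\mathbb F}_q$. Its algebra of $D$-linear quasi-endomorphisms is $M_d(K)$. A point of $\Omega(C)$ is an isogeny class of pairs $(X,\beta)$, where $X$ is a special formal $\mathcal O_D$-module over $\mathcal O_C$ and $\beta:\mathbb X\to X$ is a quasi-isogeny modulo $\varpi$. The rational Tate module $V(X)$ is a line over $D$, and the fibre of $M$ is
$$\varpi^{\mathbb Z}(1+\Pi\mathcal O_D)\backslash(V(X)\smallsetminus0).$$
The action is $(g,\delta)(X,\beta,v)=(X,\beta g^{-1},\delta v)$.

**3.1.2.** Let $Y\subset\mathbb A^d_{\overline{\mathbb F}_q}$ be the Coxeter Deligne–Lusztig variety [DL, 2.2], with equation
$$\det\big(x_i^{q^{j-1}}\big)^{q-1}=(-1)^{d-1}.$$
The group $\mathrm{GL}_d(\mathbb F_q)$ acts on the coordinate functions $x_1,\dots,x_d$ by the standard representation, and $T$ acts on them by scalars. This gives left actions on cohomology. Let $F$ be the operator induced by $x_i\mapsto x_i^q$.

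**3.1.3 Fact** (Wang [Wa1]). Let $s=[\mathcal O^d]$. Take coefficients in $\mathbb Z/\ell^m$ or, passing to the limit, in $\mathbb Z_\ell$.

(a) [Wa1, Théorème 2.5.9] For every $\sigma\ni s$, the natural map identifies $H^n_c(\Sigma\cap\nu^{-1}|\sigma|^*)$ with $H^n_c(\Sigma\cap\nu^{-1}|s|^*)^{G_\sigma^+}$.

(b) [Wa1, Théorème B, 2.3.8–2.3.9, 3.1.8–3.1.10] There is an isomorphism $H^n_c(\Sigma\cap\nu^{-1}|s|^*)\cong H^n_c(Y)$. Under it, $G_s\times\mathcal O_D^\times$ acts through $\mathrm{GL}_d(\mathbb F_q)\times T$, the inertia group acts through $\iota$, and $\Pi^{-1}\varphi$ acts as $F$.

**3.1.4 Corollary.** *With coefficients in $\mathbb Z_\ell$, $\overline{\mathbb Z}_\ell$ or $\overline{\mathbb Q}_\ell$, we have $H^n_c(M)=\sum_xH^n_c(M)^{G_x^+}$. For every $\sigma$, the natural map $H^n_c(\nu^{-1}|\sigma|^*)\to H^n_c(M)^{G_\sigma^+}$ is an isomorphism.*

*Proof.* Translating 3.1.3(a) by $G\times D^\times$ shows that $\sigma\mapsto H^n_c(\nu^{-1}|\sigma|^*)$ is a coefficient system of level zero. Its chain complex is the $n$-th row of the Čech spectral sequence of the open cover $(\nu^{-1}|x|^*)_x$, which converges to $H^*_c(M)$ [Da1, 3.2.4]. Apply Theorem B. $\square$

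### 3.2 The cohomology with integral coefficients

**3.2.1.** Let $U\subset \mathrm{GL}_d(\mathbb F_q)$ be the upper unitriangular group. It acts by $x_j\mapsto x_j+\sum_{i<j}u_{ij}x_i$. Put $P_j(X)=\prod_v(X-v)$, where $v$ runs over $\mathbb F_qx_1+\dots+\mathbb F_qx_j$. This polynomial is $\mathbb F_q$-linear in $X$. Define
$$y_j=P_{j-1}(x_j),\qquad a_j=P_{j-1}(x_{j+1})/y_j,\qquad b_j=y_{j+1}/y_j^q .$$

By Moore's formula, the determinant in 3.1.2 equals $y_1\cdots y_d$. Given nonzero $y_j$, the separable equations $P_{j-1}(x_j)=y_j$ determine each $x_j$ modulo the span of the previous ones. So $(y_j)$ identifies $U\backslash Y$ with the hypersurface $(y_1\cdots y_d)^{q-1}=(-1)^{d-1}$ of $\mathbb G_m^d$. In the coordinates $y=y_1,b_1,\dots,b_{d-1}$, its equation is
$$y^{q^d-1}\prod_{j=1}^{d-1}b_j^{\,q^{d-j}-1}=(-1)^{d-1}.\tag{1}$$
The relation $P_j=P_{j-1}^q-y_j^{q-1}P_{j-1}$ gives
$$a_j^q-a_j=b_j.\tag{2}$$

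The group $T$ scales $y$ and fixes the $a_j$ and $b_j$. An element $u\in U$ adds $u_{j,j+1}$ to $a_j$. Thus $(b_j):Y\to\mathbb G_m^{d-1}$ is a $U\times T$-torsor. Its pushout to $T$ is the Kummer cover (1), and its pushout along $u\mapsto u_{j,j+1}$ is the Artin–Schreier cover (2).

Let $\Lambda$ be the ring of integers of $\mathbb Q_\ell(\mu_p)$, and fix a nontrivial character $\psi:\mathbb F_q\to\Lambda^\times$. For $J\subset\{1,\dots,d-1\}$, put $\psi_J(u)=\prod_{j\notin J}\psi(u_{j,j+1})$. Write $V^{\psi_J}$ for the corresponding eigenspace of $U$. This is an exact functor of $V$.

**3.2.2 Lemma** (Gelfand–Graev). *A nonzero $\Lambda[\mathrm{GL}_d(\mathbb F_q)]$-module $V$ has $V^{\psi_J}\neq0$ for some $J$.*

*Proof.* We prove this by induction for modules over the mirabolic group $Q_d=\mathrm{GL}_{d-1}(\mathbb F_q)\ltimes\mathbb F_q^{d-1}$. Such a module is the sum of its eigenspaces under $\mathbb F_q^{d-1}$. The characters of this subgroup form two orbits, those of $1$ and of $\psi(u_{d-1,d})$. Both representatives are fixed by $Q_{d-1}$. So one of the two eigenspaces is a nonzero $Q_{d-1}$-module, and the induction hypothesis applies to it. $\square$

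**3.2.3 Proposition** (cf. [BR]). *The groups $H^n_c(Y,\mathbb Z_\ell)$ are torsion-free.*

*Proof.* By 3.2.2, applied to the torsion submodule, it suffices to treat $H^n_c(Y,\Lambda)^{\psi_J}$. On $\mathbb G_m$, let $\mathcal K_j$ be the rank one sheaf of $\Lambda[T]$-modules attached to the torsor $y^{q^d-1}b^{q^{d-j}-1}=1$. Let $\mathcal L_j$ be constant for $j\in J$, and the Artin–Schreier sheaf of $\psi$ for $j\notin J$. By (1), (2) and the Künneth formula,
$$R\Gamma_c(Y,\Lambda)^{\psi_J}\cong\bigotimes_{j=1}^{d-1}R\Gamma_c(\mathbb G_m,\mathcal L_j\otimes\mathcal K_j),\tag{3}$$
where the tensor product is derived and taken over $\Lambda[T]$.

Let $j\notin J$. Modulo any maximal ideal of $\Lambda[T]$, the sheaf $\mathcal L_j\otimes\mathcal K_j$ has rank one, is tame at $0$, and has Swan conductor $1$ at $\infty$. Its cohomology is then a line in degree $1$. The $j$-th factor of (3) is a perfect complex over a semilocal ring, so it is isomorphic to $\Lambda[T][-1]$.

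The remaining factors together compute the cohomology of the variety $y^{q^d-1}\prod_{j\in J}b_j^{q^{d-j}-1}=1$. This is a smooth closed subgroup of a torus, hence a disjoint union of tori. Its cohomology is torsion-free. $\square$

**3.2.4 Proof of Theorem A(a).** Let $H=H^n_c(M,\mathbb Z_\ell)$. Each $H^{G_x^+}\cong H^n_c(Y,\mathbb Z_\ell)^d$ is free of finite rank. By 3.1.4 and 2.2.3, $H$ embeds in the product of these modules. The same holds after extending scalars to $\overline{\mathbb Z}_\ell$. This excludes torsion and divisible elements.

By 2.2.3, every nonzero subquotient of the $G$-module $H\otimes\overline{\mathbb Q}_\ell$ has nonzero $G_s^+$-invariants. So this module has finite length, and is therefore admissible. Hence $H^N$ has finite rank for every compact open subgroup $N$. Its embedding in $\prod_xH^{G_x^+}$ then stays injective after projection to finitely many suitable factors. Thus $H^N$ is finitely generated over $\mathbb Z_\ell$, and we conclude by extending scalars. $\square$

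### 3.3 Reminders on elliptic representations

From now on the coefficients are $\overline{\mathbb Q}_\ell\cong\mathbb C$. A character $\theta$ of $T$ with exactly $f$ Frobenius conjugates can be written $\theta=\theta'\circ N_{\mathbb F_{q^d}/\mathbb F_{q^f}}$. We put $e=d/f$.

**3.3.1.** Let $\bar\pi$ be Green's cuspidal representation of $\mathrm{GL}_f(\mathbb F_q)$ attached to $\theta'$. The constituents of the parabolically induced representations $\bar\pi^{\times n}$ correspond to the Schur functions $\mathbf s_\lambda$, for $\lambda\vdash n$. Under this correspondence, induction becomes multiplication, and the generic constituent becomes the elementary symmetric function $\mathbf e_n$ [Ze2]. We call the set of constituents of $\bar\pi^{\times e}$ the *series of $\theta$*. Non-conjugate characters $\theta$ have disjoint series.

For $J\subset\{1,\dots,e-1\}$, cut $\{1,\dots,e\}$ after each element of $J$. Let $\mathbf e_J$ be the product of the $\mathbf e_n$ over the lengths $n$ of the $|J|+1$ pieces. The representation $\operatorname{Ind}_U\psi_{fJ}$ is parabolically induced from the Gelfand–Graev representation of a Levi subgroup. So, for $V$ a sum of members of the series of $\theta$,
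$$\dim V^{\psi_{fJ}}=\langle V,\mathbf e_J\rangle.\tag{4}$$

**3.3.2.** Let $c^e=1$. Extend $\theta$ to $T\rtimes\langle\Pi^f\rangle$ by $\Pi^f\mapsto c$, and let $\rho(\theta,c)$ be the induced representation of $\Gamma$. These are all the irreducible representations of $\Gamma$, that is, all the $\rho$ of Theorem A(b).

Let $\chi$ be the tame character of $K_f^\times$ given by $\theta'$ on units and by $\chi((-1)^{e-1}\varpi)=c$. Let $\eta$ be the unramified quadratic character of $K_f^\times$. For $\rho=\rho(\theta,c)$, Bushnell and Henniart [BH] prove two things.

* The cuspidal support of $\mathrm{JL}(\rho)$ consists of $e$ level zero representations of $\mathrm{GL}_f(K)$ of type $\bar\pi$.
* We have $\sigma_\rho=\operatorname{Ind}_{W_{K_f}}^{W_K}(\eta^{e(f-1)}\chi)\otimes|\cdot|^{(e-d)/2}$.

In other words, $\sigma_\rho(-i)$ is induced from the character $\xi_i$ of $W_{K_f}$ given by
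$$\xi_i|_{I_K}=\theta\circ\iota,\qquad \xi_i(\varphi^f)=c\lambda_i,\qquad\text{where }\ \lambda_i=(-1)^{d-e}\,\theta'(-1)^{e-1}\,q^{f(d-e)/2+fi}.\tag{5}$$

**3.3.3 Fact.** (a) ([Ze1], [Da2, §2.1]) The character of a non-elliptic irreducible representation of $G$ vanishes on the regular elliptic elements. At such an element $\gamma$, the character of $\pi_\rho^I$ equals $(-1)^{d-1+|I|}\operatorname{tr}\rho(\gamma_D)$, where $\gamma_D\in D^\times$ has the same characteristic polynomial as $\gamma$. The representations $\pi^I_\rho$ and $\rho$ have the same central character.

(b) The representation $\pi^I_\rho$ has level zero if and only if $\rho$ does. For $\rho=\rho(\theta,c)$, its $G_s^+$-invariants lie in the series of $\theta$, and their class is
$$\mathbf r_I=\sum_{J\subset I}(-1)^{|I|-|J|}\,\mathbf e_J.$$

The formula in (b) follows by Möbius inversion from two standard statements. First, cut the segment of $\mathrm{JL}(\rho)$ at $J$ and induce the discrete series of the pieces. The constituents of the result are the $\pi_\rho^I$ with $I\subset J$, each once [Ze1, §2]. Second, taking invariants under the first congruence subgroup commutes with parabolic induction [Vi, III.3.14], and sends the discrete series of a segment of length $n$ and type $\bar\pi$ to $\mathbf e_n$ [SZ].

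**3.3.4 Lemma.** *If $\mathbf r_I=\mathbf s_{(i+1,1^{e-1-i})}$, then $I=\{1,\dots,i\}$ or $I=\{e-i,\dots,e-1\}$.*

*Proof.* By the Jacobi–Trudi formula [Ma, I.5], $\mathbf r_I$ is the skew Schur function of a ribbon with boxes $1,\dots,e$. Boxes $k$ and $k+1$ share a row if $k\in I$, and share a column otherwise.

A skew Schur function determines the multiset of column lengths of its diagram. Indeed, its lexicographically largest monomial comes from filling every column with $1,2,3,\dots$. By transposition it also determines the multiset of row lengths.

So our ribbon, like the hook, has $i+1$ columns, which gives $|I|=i$. It also has at most one row and at most one column of length greater than $1$. Hence $I$ and its complement are both intervals. $\square$

### 3.4 Cohomology of the Deligne–Lusztig variety

Write $H^n_c(Y)_\theta$ for the $\theta$-eigenspace of $T$.

**3.4.1 Proposition.** *For $0\le i\le e-1$, the space $H_c^{d-1+i}(Y)_\theta$ is the irreducible representation $\mathbf s_{(i+1,1^{e-1-i})}$ of the series of $\theta$, and $F^f$ acts on it by $\lambda_i$. In all other degrees the $\theta$-eigenspace is zero.*

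*Proof.* We take the $\theta$-part of (3), now keeping track of the structure over $k=\mathbb F_{q^f}$. The pushout of (1) along the norm $T\to k^\times$ is the Kummer cover
$$w^{q^f-1}\prod_j b_j^{q^{d-j}-1}=(-1)^{d-1}.$$
Put $\chi_j=\theta'^{\,q^{d-j}-1}$. This character is trivial exactly when $f\mid j$. The $(\psi_J,\theta)$-part of $H_c^*(Y)$ is the cohomology of an external product of rank one sheaves on $\mathbb G_{m,k}^{d-1}$, with trace function
$$\theta'(-1)^{d-1}\prod_j\chi_j(b_j)\prod_{j\notin J}\psi(\operatorname{Tr}_{k/\mathbb F_q}b_j).$$
(Other conventions for torsors invert $\theta'$ or $\psi$ here. This changes nothing below.)

Put $\mathfrak g(\chi)=\sum_{b\in k^\times}\chi(b)\psi(\operatorname{Tr}b)$. By [SGA4½, Sommes trig., §4], the $j$-th factor contributes:

* a line in degree $1$, with eigenvalue $-\mathfrak g(\chi_j)$, if $j\notin J$;
* lines in degrees $1$ and $2$, with eigenvalues $1=-\mathfrak g(\chi_j)$ and $q^f$, if $j\in J$ and $f\mid j$.

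So, for $J\subset\{1,\dots,e-1\}$ and $i\in\mathbb Z$, the $\psi_{fJ}$-eigenspace of $H^{d-1+i}_c(Y)_\theta$ has dimension $\binom{|J|}{i}$. Since $\chi_j$ depends only on $j$ modulo $f$, the operator $F^f$ acts on this eigenspace by
$$\theta'(-1)^{d-1}\,q^{fi}\,\Big(\prod_{j=1}^{f-1}-\mathfrak g\big(\theta'^{\,q^j-1}\big)\Big)^{e}.\tag{6}$$

*The representation.* The disjointness theorem [DL, Theorem 6.2] applies to each cohomology group separately. It places all constituents of $H^n_c(Y)_\theta$ in the Lusztig series of $(T,\theta)$, which is the series of $\theta$. On the other hand,
$$\langle\mathbf s_{(i+1,1^{e-1-i})},\mathbf e_J\rangle=\binom{|J|}i.$$
Indeed, this pairing counts the semistandard tableaux of shape $(e-i,1^i)$ with a prescribed content involving $|J|+1$ letters. Such a tableau amounts to a choice of $i$ letters, other than the smallest, to put below the corner. The $\mathbf e_J$ span the symmetric functions of degree $e$. So (4) gives the stated representation in each degree, and zero for $i\notin\{0,\dots,e-1\}$.

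*The eigenvalue.* By Schur's lemma $F^f$ acts by a scalar, which must be (6). We have $\mathfrak g(\chi^q)=\mathfrak g(\chi)$ for every $\chi$. Take $\chi=\theta'^{\,q^j-1}$ with $j\ne f/2$. The factors of index $j$ and $f-j$ in (6) then multiply to
$$\mathfrak g(\chi)\mathfrak g(\chi^{-1})=\chi(-1)q^f=q^f.$$

If $f=2m$, there remains $\chi=\theta'^{\,q^m-1}$, and we follow Stickelberger. This character is nontrivial, but trivial on $\mathbb F_{q^m}^\times$. The sum of $\psi\circ\operatorname{Tr}$ over a coset $b\,\mathbb F_{q^m}^\times$ is $q^m-1$ for the single coset with $b^{q^m-1}=-1$, and is $-1$ for the others. Hence $\mathfrak g(\chi)=q^m\theta'(-1)$.

In all cases, the product in parentheses in (6) is $(-\theta'(-1))^{f-1}q^{f(f-1)/2}$. Since $e(f-1)=d-e$, the scalar (6) equals $\lambda_i$. $\square$

### 3.5 The cohomology with $\ell$-adic coefficients

Fix $\rho=\rho(\theta,c)$, and put $H^n[\rho]=\operatorname{Hom}_{D^\times}(\rho,H^n_c(M))$.

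**3.5.1 Proposition.** *For $0\le i\le e-1$, we have $H^{d-1+i}[\rho]\cong\pi_i\otimes\sigma_\rho(-i)$, where $\pi_i$ is an irreducible representation of $G$ with $\pi_i^{G_s^+}=\mathbf s_{(i+1,1^{e-1-i})}$. In all other degrees $H^n[\rho]=0$.*

*Proof.* The $\Gamma$-module $H^n_c(\nu^{-1}|s|^*)$ is induced from the $T$-module $H^n_c(Y)$. By 3.1.4 and Frobenius reciprocity,
$$H^n[\rho]^{G_s^+}=\operatorname{Hom}_T(\rho,H^n_c(Y))=\bigoplus_{j\bmod f}H^n_c(Y)_{\theta^{q^j}}.$$
By 3.1.3(b), inertia acts through $\iota$, and $\varphi$ acts by $u\mapsto F\circ u\circ\rho(\Pi)$. So $\varphi$ permutes the summands cyclically, and $\varphi^f$ acts as $cF^f$. By 3.4.1 and (5), this space is $\mathbf s_{(i+1,1^{e-1-i})}\otimes\sigma_\rho(-i)$ when $n=d-1+i$ with $0\le i\le e-1$. It is zero otherwise.

These invariants generate $H^n[\rho]$ under $G$, and $G$ commutes with $W_K$. Hence $H^n[\rho]$ vanishes in the other degrees, and $H^{d-1+i}[\rho]$ is $\sigma_\rho(-i)$-isotypic. Let $\pi_i$ be the multiplicity space. Then $\pi_i^{G_s^+}$ is irreducible. By 2.2.3, each nonzero subquotient of $\pi_i$ has nonzero $G_s^+$-invariants, so $\pi_i$ is irreducible. $\square$

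It remains to identify $\pi_i$. The next lemma is known [SiZ]; we include a short proof.

**3.5.2 Lemma.** *There is $\bar\alpha\in\mathbb F_{q^f}^\times$ generating $\mathbb F_{q^f}$ over $\mathbb F_q$ such that $S:=\sum_{j=0}^{f-1}\theta'(\bar\alpha^{q^j})\neq0$.*

*Proof.* Let $a$ generate the group $\mathbb F_{q^f}^\times$. The $f$ numbers $\theta'(a)^{q^j}$ are distinct. By Vandermonde's determinant, the sum is nonzero for some $\bar\alpha=a^r$ with $1\le r\le f$. The multiplicative group of a proper subfield has index at least $q^{f/2}+1>f$, so it does not contain $a^r$. $\square$

**3.5.3.** Let $\alpha\in K_f$ be the Teichmüller lift of $\bar\alpha$, and let $E=K_f(g)$ with $g^e=\alpha\varpi$. Then $E=K[g]$ has degree $d$ over $K$, and $\mathcal O_E=\mathcal O[\alpha,g]$. Identify $K^d$ with $E$, so that $g\in G$. Let $\sigma$ be the simplex defined by the lattices $g^r\mathcal O_E$. Its barycentre $o$ is the class of the absolute value of $E$.

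*The point $o$ is the only fixed point of $g$ in $|\mathcal{BT}|$.* To see this, consider a lattice chain stable under $g$, and hence under $\alpha$. Comparing volumes gives $\alpha L=L$ and $gL\subset L$ for each member $L$. So the members are fractional ideals of $E$. The fixed points therefore lie in the closed simplex $\sigma$, whose vertices $g$ permutes cyclically.

For an admissible representation $\pi$ of $G$, put $t(\pi)=\operatorname{tr}(g\mid\pi^{G_\sigma^+})$.

**3.5.4 Lemma.** *If $\pi$ is irreducible and not elliptic, then $t(\pi)=0$. If $c'^e=1$ and $\rho'=\rho(\theta,c')$, then $\operatorname{tr}\rho'(g_D)=c'S$ and $t(\pi^I_{\rho'})=(-1)^{d-1+|I|}c'S$.*

*Proof.* Let $\gamma\in gG_\sigma^+$. Then $\gamma^e/\varpi\in\alpha G_\sigma^+$, so its characteristic polynomial is congruent modulo $\varpi$ to that of $\alpha$. Thus, for any eigenvalue $\lambda$ of $\gamma$, the element $\lambda^e/\varpi$ is a unit reducing to a conjugate of $\bar\alpha$. The field $K(\lambda)$ then has ramification index at least $e$ and residue degree at least $f$. So $\gamma$ is regular elliptic.

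It also follows that the image of $\gamma_D$ in $\Gamma$ is $a\Pi^f$, with $a\in T$. The norm $N_{\mathbb F_{q^d}/\mathbb F_{q^f}}(a)$ is the residue of $\gamma_D^e/\varpi$, so it is conjugate to $\bar\alpha$. Hence
$$\operatorname{tr}\rho'(\gamma_D)=c'\sum_{j=0}^{f-1}\theta(a^{q^j})=c'S.$$
Now $t(\pi)$ is the average of the character of $\pi$ over $gG_\sigma^+$. Apply 3.3.3(a). $\square$

**3.5.5 Proposition.** *We have $\sum_n(-1)^n\,t(H^n[\rho])=d\,cS$.*

*Proof.* Let $\delta\in\Gamma$ and $\gamma=(g,\delta)$. Let $L(\gamma)$ be the alternating trace of $\gamma$ on
$$H^*_c(M)^{G_\sigma^+}=H^*_c(\nu^{-1}|\sigma|^*).$$
We show that $L(\gamma)$ is the number of fixed points of $\gamma$ in $M(C)$, and then count them.

*Step 1: reduction to the fibre over $o$.* In the barycentric subdivision, $|\sigma|^*$ is a finite union of open cells $\kappa$. The inverse images under $\nu$ of the closure and the boundary of $\kappa$ are compact analytic domains. They have finite cohomology modulo $\ell^m$ [Be3]. The exact sequences for the filtration by skeleta [Be1, §5.2] therefore pass to the limit. They show that $L(\gamma)$ is the alternating trace of $\gamma$ on the finite-dimensional space $\bigoplus_\kappa H^*_c(\nu^{-1}\kappa)$. By 3.5.3, the only cell stable under $g$ is $\{o\}$. So $L(\gamma)$ is the alternating trace on $H^*(\nu^{-1}(o))$.

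*Step 2: a smooth model.* Choose $\mu\in C$ with $\mu^e=\varpi$. Put $g_0=g\otimes\mu^{-1}\in E\otimes_KC$ and $A=\mathcal O_C[g_0]$. Since $g_0^e=\alpha$, the ring $A$ is free of rank $d$ over $\mathcal O_C$. Let $\mathbf P$ be the projective space of invertible quotients of the $\mathcal O_C$-module $A$. The unit $g_0$ acts on $\mathbf P$, and this extends the action of $g$ on $\Omega$.

The elements $u=\zeta g_0^r$, for $\zeta\in\mu_{q^f-1}(K_f)$ and $0\le r<e$, are units of $A$ and span it. By Teichmüller expansion in $E$, a point $z$ lies in $\tau^{-1}(o)$ exactly when all the $|z(u)|$ are equal. So $\tau^{-1}(o)$ is the generic fibre of the smooth affine open subscheme $\mathfrak Z$ of the formal completion of $\mathbf P$ on which all the $z(u)$ are invertible.

For a smooth formal scheme over $\mathcal O_C$, the special and generic fibres have the same cohomology with finite constant coefficients of order prime to $p$ [Be2, §5]. Applied to $H^1(-,T)$, this shows that each of the $d$ torsors making up $\nu^{-1}(o)$ extends over $\mathfrak Z$. So $\nu^{-1}(o)$ is the generic fibre of a finite étale cover $\mathfrak B\to\mathfrak Z$. Applied to $\mathfrak B$, it gives $H^*(\nu^{-1}(o))=H^*(B)$, where $B$ is the special fibre. The functions on $\mathfrak B$ are the power-bounded functions on $\nu^{-1}(o)$, so $\gamma$ extends to $\mathfrak B$.

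*Step 3: the fixed point formula.* A point of $\mathbf P$ with values in an $\mathcal O_C$-algebra $R$ is fixed by $g_0$ exactly when its kernel is an ideal of $A\otimes R$. It then comes from an algebra homomorphism $A\to R$. So the fixed scheme of $g_0$ is $\operatorname{Spec}A$. Algebra homomorphisms send units to units, so the special fibre of this scheme lies in $\mathfrak Z$. There are two consequences.

First, let $\bar B$ be the normalization of $\mathbf P_{\overline{\mathbb F}_q}$ in $B$. Then $\gamma$ extends to $\bar B$ and has no fixed point on $\bar B\smallsetminus B$. For such an automorphism of a smooth variety, with finite fixed scheme $B^\gamma$, the Lefschetz–Verdier formula says that the alternating trace on $H_c^*(B)$ is the length of $B^\gamma$ ([SGA5, III]; see also [Mi, §1]). This applies to $\gamma^{-1}$ as well. By Poincaré duality, $L(\gamma)$ is the length of $B^\gamma$.

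Second, $\mathfrak B^\gamma$ is open and closed in the inverse image of $\operatorname{Spf}A$, because $\mathfrak B\to\mathfrak Z$ is finite étale. So $\mathfrak B^\gamma$ is finite and flat over $\mathcal O_C$, with reduced generic fibre. The length of $B^\gamma$ is therefore the number of fixed points of $\gamma$ in $M(C)$.

*Step 4: the count.* The element $g$ has $d$ fixed points in $\Omega(C)$, namely the $K$-embeddings $E\to C$. Let $(X,\beta)$ be one of them. There is a $D$-linear quasi-isogeny $\tilde g$ of $X$ with $\tilde g\beta=\beta g$, and $g$ acts on the fibre of $M$ by $v\mapsto\tilde gv$. By rigidity of quasi-isogenies, $\tilde g$ is killed by the minimal polynomial of $g$. It therefore acts on $V(X)\cong D$ as right multiplication by a conjugate of $g_D$.

For a suitable base point, the fibre is thus $\Gamma$, with $\gamma$ acting by $v\mapsto\delta vg_D$. Decomposing the regular representation of $\Gamma$ gives
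$$L(g,\delta)=d\sum_{\rho'\in\operatorname{Irr}\Gamma}\operatorname{tr}\rho'(\delta)\,\operatorname{tr}\rho'(g_D).$$
Take the coefficient of $\operatorname{tr}\rho(\delta)$, and use $\operatorname{tr}\rho(g_D)=cS$. $\square$

**3.5.6 Proof of Theorem A(b).** Put $\zeta_i=(-1)^{d-1+i}\,t(\pi_i)/(cS)$. Since $\dim\sigma_\rho=f$, Propositions 3.5.1 and 3.5.5 give
$$\zeta_0+\dots+\zeta_{e-1}=e.\tag{7}$$

If $\pi_i$ is not elliptic, then $\zeta_i=0$ by 3.5.4. Suppose $\pi_i$ is elliptic. It is trivial on $\varpi$, and its $G_s^+$-invariants lie in the series of $\theta$. By 3.3.3, $\pi_i=\pi^{I_i}_{\rho(\theta,c_i)}$ for some subset $I_i$ and some $c_i$ with $c_i^e=1$. By 3.3.4, $I_i$ is $\{1,\dots,i\}$ or $\{e-i,\dots,e-1\}$. In particular $|I_i|=i$, so $\zeta_i=c_i/c$ by 3.5.4.

Each $\zeta_i$ is therefore zero or a root of unity, and (7) forces $\zeta_i=1$ for all $i$. Hence every $\pi_i$ is elliptic and $c_i=c$, that is, $\pi_i\cong\pi_\rho^{I_i}$. Together with 3.5.1, this proves the theorem. $\square$
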